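\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Tor}{\operatorname{Tor}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{An elementary proof that $\Tor_1^R(R^+,k)=0$ forces regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aberbach proved that an excellent local domain $(R,\m,k)$ of prime
characteristic is regular when $\Tor_1^R(R^+,k)=0$. We give a short,
self-contained proof, based on an elementary lemma of Lech about linear
relations. It does not use excellence, the Cohen-Macaulay property of
$R^+$, or Kunz's theorem.
\end{abstract}

\maketitle

Let $(R,\m,k)$ be a Noetherian local domain of characteristic $p>0$, and
let $R^+$ be its absolute integral closure, that is, the ring of elements
integral over $R$ in a fixed algebraic closure of its fraction field.
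Huneke asked whether regularity of $R$ can be detected by the vanishing of
Tor between $R^+$ and $k$ (\cite{Huneke}, Exercise 8.8). For excellent $R$,
Schoutens \cite{Schoutens} showed that $\Tor_1^R(R^+,k)=0$ suffices when $R$
has an isolated singularity or dimension at most two, and Aberbach
\cite{Aberbach} removed these restrictions. His proof starts from
Schoutens's results, counts free summands of a Frobenius pushforward after
completion and a $\Gamma$ construction, and ends with Kunz's numerical
criterion for regularity \cite{Kunz}.

Later proofs allow $\Tor_i$ for any one $i\ge1$. That of Aberbach and Li
(\cite{AL}, Corollary 3.5) uses test elements and phantom homology. That of
Bhatt, Iyengar and Ma (\cite{BIM}, Theorem 4.13) combines a bound on flat
dimensions over perfect rings, weakly proregular sequences, a rigidity
theorem for Tor, and the homological characterization of regular rings.
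Hayashi (\cite{Hayashi}, Theorem B) has removed the excellence hypothesis,
drawing on work of Gabber and Ramero on weak proregularity. Thus the theorem
below is known, even without excellence. Our purpose is to show that for
$i=1$, the case of Aberbach's theorem, it follows directly from prime
avoidance, lying over, and a short computation with relations.

Following Lech \cite{Lech}, we call elements $x_1,\dots,x_n$ of a
commutative ring $B$ \emph{independent} if in every relation
$\sum b_ix_i=0$ with $b_i\in B$, all of the $b_i$ lie in
$(x_1,\dots,x_n)B$. This property does not depend on the order of the
elements, and it is preserved by automorphisms of $B$.

Our approach comes from Kunz's proof that a ring with flat Frobenius is
regular. Kunz shows that the $p^e$th powers of minimal generators of $\m$
are independent in $R$, computes the colength of the ideal they generate by
Lech's lemmas, and concludes with the Cohen structure theorem (see also
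\cite{Meng}, where the independence of other powers is noted). We make two
changes. We test independence in $R^+$, where taking $p^e$th roots replaces
flatness; roots of relations are used in \cite{Aberbach} and \cite{AL} as
well. We also lower all but one of the exponents back to $1$, which for
suitable generators gives an immediate contradiction, with no lengths to
compute.

The exponents are lowered by the following lemma of Lech \cite{Lech}. We
include its proof, which needs no finiteness assumption on the ring.

\begin{lemma}\label{lech}
If $yz,x_2,\dots,x_n$ are independent in a commutative ring $B$, then so
are $y,x_2,\dots,x_n$.
\end{lemma}

\begin{proof}
Put $I=(yz,x_2,\dots,x_n)B$, and suppose that $ay+\sum_{i\ge2}b_ix_i=0$.
Multiplying by $z$ gives a relation on $yz,x_2,\dots,x_n$ with first
coefficient $a$, so $a\in I$. Write $a=cyz+\sum_{i\ge2}c_ix_i$ and
substitute in the original relation to get
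\[
(cy)(yz)+\sum_{i\ge2}(b_i+c_iy)x_i=0.
\]
Hence $b_i+c_iy\in I$ for each $i$. So $a$ and all of the $b_i$ lie in
$I+yB=(y,x_2,\dots,x_n)B$.
\end{proof}

We need only two facts about $R^+$. First, $\m R^+\ne R^+$, by lying over.
Second, the Frobenius map is an automorphism of $R^+$. It is injective
because $R^+$ is a domain, and it is surjective because a $p$th root of an
element integral over $R$ is again integral over $R$.

We can now prove Aberbach's theorem.

\begin{thm}\label{main}
Let $(R,\m,k)$ be a Noetherian local domain of characteristic $p>0$. If
$\Tor_1^R(R^+,k)=0$, then $R$ is regular.
\end{thm}

\begin{proof}
Suppose not, so that $n=\dim_k\m/\m^2>\dim R$. By prime avoidance, which
allows one of the ideals to be non-prime, we may choose
$x_1,\dots,x_n\in\m$ in turn so that $x_i$ lies outside
$\m^2+(x_1,\dots,x_{i-1})$ and outside every minimal prime of
$(x_1,\dots,x_{i-1})$ other than $\m$. These elements generate $\m$
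minimally, and killing each in turn lowers the dimension until it reaches
zero. Since $n-1\ge\dim R$, the ring $R/(x_1,\dots,x_{n-1})$ is Artinian.
Hence for some power $q$ of $p$ there is a relation
\begin{equation}\label{relation}
r_1x_1+\dots+r_{n-1}x_{n-1}+x_n^q=0,\qquad r_i\in R.
\end{equation}

A minimal free resolution of $k$ begins
\[
R^s\xrightarrow{\ A\ }R^n\xrightarrow{\ (x_1,\dots,x_n)\ }R,
\]
where the matrix $A$ has entries in $\m$. The hypothesis says that this
sequence remains exact in the middle after tensoring with $R^+$. Every
relation on $x_1,\dots,x_n$ over $R^+$ is therefore an $R^+$-linear
combination of the columns of $A$, and so has its coefficients in $\m R^+$.
In other words, $x_1,\dots,x_n$ are independent in $R^+$.

As $b\mapsto b^q$ is an automorphism of $R^+$, the elements
$x_1^q,\dots,x_n^q$ are also independent in $R^+$. Applying
Lemma~\ref{lech} with $y=x_i$ and $z=x_i^{q-1}$, for $i=1,\dots,n-1$ in
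turn, shows that
\[
x_1,\dots,x_{n-1},x_n^q
\]
are independent in $R^+$. But the coefficient of $x_n^q$ in
\eqref{relation} is $1$. Thus
$1\in(x_1,\dots,x_{n-1},x_n^q)R^+\subseteq\m R^+$, a contradiction.
\end{proof}

The same proof applies to any Noetherian local ring $R$ of characteristic
$p$, with $R^+$ replaced by any $R$-algebra $B$ such that $\m B\ne B$ and
the Frobenius map of $B$ is bijective. This statement is also covered by
\cite{Hayashi}.

\end{document}
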